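\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, bbm}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\renewcommand{\k}{\mathbbm{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
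\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Symmetric invariants that do not lift to the centre]{Symmetric invariants of restricted Lie algebras that do not lift to the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification} (2020). Primary 17B35, 17B50. Secondary 17B45, 13A50.}
\maketitle

\begin{abstract}
\noindent
Let $\g$ be a finite dimensional restricted Lie algebra over an algebraically closed field of characteristic $p>0$ and let $Z(\g)$ be the centre of its enveloping algebra. The equality $\gr Z(\g)=S(\g)^\g$ is known for standard reductive groups and was recently established for the Witt--Jacobson algebra $W(2)$. Its validity in general would imply the first Kac--Weisfeiler conjecture (KW1). We show that it fails in every characteristic, even for the Lie algebra of a semisimple group for which $p$ is a good prime. We also construct a connected solvable group with a group invariant in the symmetric algebra that has no central lift. Thus Duflo's theorem has no general modular analogue, even at the level of filtered vector spaces. In the positive direction, we prove that KW1 is equivalent to the equality holding over the regular part of $\g^*$, and we give a criterion for it to hold everywhere.
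\end{abstract}

\section{Introduction and preliminaries}
\subsection{}\label{ss:1.1}
Let $\k$ be an algebraically closed field of arbitrary characteristic $p>0$ and let $\q$ be a finite dimensional restricted Lie algebra over $\k$. We write $U_d(\q)$, $d\ge 1$, for the terms of the canonical filtration of the enveloping algebra $U(\q)$, and $Z(\q)$ for the centre of $U(\q)$. The elements $x^p-x^{[p]}$ with $x\in\q$ generate the $p$-centre $Z_p(\q)\subseteq Z(\q)$. The quotient of $U(\q)$ by the ideal they generate is the restricted enveloping algebra $u(\q)$. Its associated graded algebra is $s(\q):=S(\q)/(x^p\,|\,\,x\in\q)$.

Passing to principal symbols one gets inclusions
\begin{equation}\label{eq:1.1}
S(\q)^p\,=\,\gr Z_p(\q)\,\subseteq\,\gr Z(\q)\,\subseteq\,S(\q)^\q.
\end{equation}
We say that a homogeneous invariant {\it lifts} if it lies in $\gr Z(\q)$, and that $\q$ has the {\it lifting property} if $\gr Z(\q)=S(\q)^\q$. In characteristic zero all invariants lift by symmetrisation, and Duflo \cite{Duf} showed that the lifts can be chosen multiplicatively. In characteristic $p$ symmetrisation is available only in degrees less than $p$. The lifting property is the least that any modular version of Duflo's theorem would have to assert.

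\subsection{}\label{ss:1.2}
For $\chi\in\q^*$ put $\q_\chi=\{x\in\q\,|\,\,\chi([x,\q])=0\}$. The index $\ind\q$ is the minimum of $\dim\q_\chi$. We call $\chi$ {\it regular} if it attains this minimum, and write $\q^*_{\rm sing}$ for the set of non-regular linear functions. By Zassenhaus \cite{Zass}, the largest dimension of a simple $\q$-module is the square root of the rank of $U(\q)$ over $Z(\q)$. The first Kac--Weisfeiler conjecture \cite{KW71}, or KW1, says that this dimension is $p^{(\dim\q-\ind\q)/2}$. Equivalently, $Z(\q)$ should have rank $p^{\ind\q}$ over $Z_p(\q)$. This is known for completely solvable algebras \cite{KW71}, in large characteristic \cite{MST,Shi}, and whenever some $\q_\chi$ is a torus \cite[Theorem~4.4]{PS99}.

The rank of $S(\q)^\q$ over $S(\q)^p$ always equals $p^{\ind\q}$; see \ref{ss:5.1}. So the lifting property implies KW1, and it reduces the search for generators of $Z(\q)$ to a problem of commutative invariant theory.

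\subsection{}\label{ss:1.3}
The lifting property holds for Lie algebras of reductive groups satisfying the standard hypotheses. This goes back to Veldkamp \cite{Ve} and Kac--Weisfeiler \cite{KW76}. It also follows from the equivariant isomorphism $U(\q)\cong S(\q)$ of Friedlander and Parshall \cite{FP87}, which is based on an idea of Mil'ner \cite{Mil}; see \cite[Section~1]{Tan}. Topley \cite{Top} extended it to centralisers in types $A$ and $C$, and Ben-Shimol \cite{BS} showed that $Z(\q)\cong S(\q)^\q$ for Borel subalgebras of $\gl_n$. Braun \cite{Br} studied $\mathfrak{sl}_n$, $\mathfrak{pgl}_n$ and $\mathfrak{psl}_n$ with $p\mid n$. He found that Veldkamp's description of the centre survives for $\mathfrak{pgl}_n$ and mostly fails in the other two cases.

Recently Ma and Premet \cite{MP} and, independently, Bedratyuk \cite{Bed} proved the lifting property for the simple Lie algebra $W(2)$, whose basic invariants have degrees $p+1$ and $p^2-p$. As no symmetrisation is available there, one is led to ask whether every restricted Lie algebra has this property. To our knowledge no counterexample has been given.

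\subsection{}\label{ss:1.4}
Our main result answers this question in all characteristics.

\begin{Theorem}\label{main1}
For every prime $p$ there is a connected semisimple $\k$-group $G$, with all simple components of type $A_{p^2-1}$, such that the following hold for $\g=\Lie(G)$.
\begin{itemize}
\item[(i)] Some homogeneous element of $S(\g)^\g$ of degree $7p$ is not the principal symbol of any central element of $U(\g)$.
\item[(ii)] The centre of $u(\g)$ has smaller dimension than $s(\g)^\g$. In particular, the $\g$-modules $u(\g)$ and $s(\g)$ are not isomorphic.
\item[(iii)] The domain $\gr Z(\g)$ is not normal, and its normalisation is $S(\g)^\g$.
\end{itemize}
\end{Theorem}

Every prime is good in type $A$. Moreover, $\g$ is obtained by base change from a Lie algebra over $\Z$, it has toral coadjoint stabilisers, and it satisfies KW1. So even taken together these conditions do not imply the lifting property. Part (ii) contrasts with the case of Lie algebras with the Richardson property, for which $u(\g)\cong s(\g)$; see the discussion in \cite[Section~3]{BF}.

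For the Lie algebra of an algebraic group one might hope that at least the invariants of the group can be lifted. This is false too, already in the completely solvable case.

\begin{Theorem}\label{main2}
For every prime $p$ there is a connected solvable algebraic $\k$-group $H$ and a homogeneous element of $S(\Lie H)^H$ which is not the principal symbol of any central element of $U(\Lie H)$. In particular, $\gr\big(U(\Lie H)^H\big)\ne S(\Lie H)^H$.
\end{Theorem}

\subsection{}\label{ss:1.5}
Our last result locates the failure. We identify $\q^*$ with ${\rm Specm}\,S(\q)^p$ by sending $\chi$ to the ideal generated by all $x^p-\chi(x)^p$.

\begin{Theorem}\label{main3}
Let $\q$ be any finite dimensional restricted Lie algebra over $\k$.
\begin{itemize}
\item[(i)] KW1 holds for $\q$ if and only if the $S(\q)^p$-module $S(\q)^\q/\gr Z(\q)$ is supported in $\q^*_{\rm sing}$.
\item[(ii)] Suppose that KW1 holds for $\q$, that $\q^*_{\rm sing}$ has codimension $\ge3$, and that $S(\q)^\q$ is Cohen--Macaulay. Then $\q$ has the lifting property.
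\end{itemize}
\end{Theorem}

Part (ii) needs no algebraic group, grading or symmetrisation map. It does not cover $W(2)$, whose singular set has codimension two. We do not settle KW1 here. Nor do we decide whether all {\it simple} restricted Lie algebras have the lifting property, since the algebra $\g$ of Theorem~\ref{main1} has nonzero centre.

\subsection{}\label{ss:1.6}
The construction runs as follows. Up to a central summand, $\g$ is the common kernel $\h$ of a space $V$ of characters of a reductive Lie algebra $\l$. Hence $S(\h)$ consists of the polynomials on $\l^*$ that are unchanged under translation by $V$. On the linear and quadratic invariants of $\l$ these translations act as in Nagata's example \cite{Nag}. We find an invariant $f$ of $\l$ whose variation along $V$ can be cancelled by a multiple of a $p$-th power $t^p$. The lift $t^p-t^{[p]}$, however, is fixed by the $\Fp$-rational translations. So in the enveloping algebra the cancellation has to come from terms of lower degree. The linkage principle for baby Verma modules then forces an equation $\lambda^p=\lambda$ on a parameter that we choose outside $\Fp$.

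Section~\ref{s:2} contains the linear algebra, and Section~\ref{s:3} constructs $G$ and the invariant. In Section~\ref{s:4} we prove parts (i) and (ii) of Theorem~\ref{main1} as well as Theorem~\ref{main2}. The remaining statements are proved in Section~\ref{s:5}.

\section{A determinantal identity}\label{s:2}
\subsection{}\label{ss:2.1}
Put $N=2p-1$ and fix $\lambda\in\k\setminus\Fp$. Let $E$ be the $\k$-space with basis $\theta_1,\ldots,\theta_N,\zeta,\zeta'$ and let $E'$ be the $\k$-space with basis
$$\cB\,=\,\{\eta_1,\ldots,\eta_N,\,\eta'_1,\ldots,\eta'_N,\,\xi\}.$$
These bases define $\Fp$-structures on $E$, $E'$ and $M:=E\otimes E'$. Set
$$\cA\,=\,\{\zeta,\,\zeta'\}\cup\{\theta_i,\ \theta_i+\zeta,\ \theta_i+\zeta'\,|\,\,1\le i\le N\}\subset E,\qquad s\,:=\,|\cA|\,=\,6p-1.$$
Let $\Omega\subset M$ be the span of the vectors
$$\omega=\sum_{i=1}^N\theta_i\otimes\eta_i,\qquad\omega'=\sum_{i=1}^N\theta_i\otimes\eta_i',\qquad\sigma_i=\zeta'\otimes\eta_i-\zeta\otimes\eta_i'\quad(1\le i\le N).$$
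This subspace is defined over $\Fp$.

Let $\varepsilon_0,\ldots,\varepsilon_N$ be the standard basis of the space of columns $\k^{N+1}$. Define linear maps $a\mapsto\bar a$ from $E$ and $b\mapsto\bar b$ from $E'$ to $\k^{N+1}$ by
$$\theta_i\mapsto\varepsilon_i,\quad\zeta\mapsto\varepsilon_0,\quad\zeta'\mapsto\lambda\varepsilon_0;\qquad\quad\eta_i\mapsto\varepsilon_i,\quad\eta_i'\mapsto\lambda\varepsilon_i,\quad\xi\mapsto\varepsilon_0.$$
Let $\kappa\colon M\to{\rm Mat}_{N+1}(\k)$ be the linear map with $\kappa(a\otimes b)=\bar a\,\bar b^{\,\sf T}$, and put $J={\rm diag}(0,1,\ldots,1)$. Then $\kappa(w)=\tau(w)J$ for all $w\in\Omega$, where $\tau\in\Omega^*$ is given by
\begin{equation}\label{eq:2.1}
\tau(\omega)=1,\qquad\tau(\omega')=\lambda,\qquad\tau(\sigma_i)=0.
\end{equation}
For a matrix $X$ and a subset $S\subseteq\{1,\ldots,N\}$ let $X[S]$ be the principal minor of $X$ with rows and columns indexed by $\{0\}\cup S$. Define
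$$\Phi(m)\,=\,\sum_{|S|=p}\kappa(m)[S],\qquad\quad\psi(m)\,=\,\kappa(m)[\varnothing]\,=\,\kappa(m)_{00}\qquad\quad(\forall\,m\in M).$$
These are homogeneous polynomials on $M$ of degrees $p+1$ and $1$.

\begin{Lemma}\label{L:2.1}
{\rm (i)} For all $m\in M$ and $a\in E$ the polynomial $b\mapsto\Phi(m+a\otimes b)$ on $E'$ has degree at most one.

\noindent
{\rm (ii)} If $m\in M$ and $w\in\Omega$ then $\Phi(m+w)=\Phi(m)+\tau(w)^p\psi(m)$ and $\psi(m+w)=\psi(m)$.
\end{Lemma}
\begin{proof}
Part (i) follows by applying the identity $\det(X+xy^{\sf T})=\det X+y^{\sf T}{\rm adj}(X)x$ to each minor.

For (ii), let $c\in\k$ and $|S|=p$. Then $(X+cJ)[S]=\sum_{S'\subseteq S}c^{p-|S'|}X[S']$. A set $S'$ with $j\le p$ elements lies in $\binom{2p-1-j}{p-1}$ sets $S$ of size $p$. By Lucas' theorem this number is congruent to $1$ modulo $p$ if $j\in\{0,p\}$ and to $0$ otherwise. Therefore
$$\sum_{|S|=p}(X+cJ)[S]\,=\,\sum_{|S|=p}X[S]+c^pX_{00}.$$
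Now take $X=\kappa(m)$ and $c=\tau(w)$. The statement on $\psi$ holds because $J_{00}=0$.
\end{proof}

\subsection{}\label{ss:2.2}
The next lemma is the obstruction behind both of our examples.

\begin{Lemma}\label{L:2.2}
There is no biadditive map $\beta\colon M(\Fp)\times M(\Fp)\to\k$ such that
\begin{itemize}
\item[(a)] $\beta(a\otimes b,\,a\otimes b')=0$ for all $a\in\cA$ and $b,b'\in E'(\Fp)$;
\item[(b)] $\beta(w,m)=\tau(w)^p\psi(m)$ for all $w\in\Omega(\Fp)$ and $m\in M(\Fp)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $z\in\{\zeta,\zeta'\}$ and $b\in\cB$. Using (a) for $a=\theta_i$, $a=z$ and $a=\theta_i+z$ we get
$$\beta(\theta_i\otimes b,\,z\otimes\xi)+\beta(z\otimes b,\,\theta_i\otimes\xi)\,=\,0.$$
Subtract this relation for $(z,b)=(\zeta,\eta_i')$ from the one for $(z,b)=(\zeta',\eta_i)$ and sum over $i$. The result is
$$\beta(\omega,\,\zeta'\otimes\xi)-\beta(\omega',\,\zeta\otimes\xi)+\sum_{i=1}^N\beta(\sigma_i,\,\theta_i\otimes\xi)\,=\,0.$$
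We have $\psi(\zeta'\otimes\xi)=\lambda$ and $\psi(\zeta\otimes\xi)=1$. By (b) and \eqref{eq:2.1} the left hand side therefore equals $\lambda-\lambda^p$. This contradicts the choice of $\lambda$.
\end{proof}

\subsection{}\label{ss:2.3}
Let $\Lambda$ be a finite dimensional $\Fp$-space. Denote by $\cP_d(\Lambda)$ the space of functions $\Lambda\to\k$ obtained by restricting polynomials of degree $\le d$ on $\Lambda\otimes\k$. For $x\in\Lambda$ put $(\Delta_x\Gamma)(\mu)=\Gamma(\mu+x)-\Gamma(\mu)$. The operators $\Delta_x$ commute, map $\cP_d(\Lambda)$ into $\cP_{d-1}(\Lambda)$, and satisfy $\Delta_{x+y}=\Delta_x+\Delta_y+\Delta_x\Delta_y$. Hence, for $\Gamma\in\cP_d(\Lambda)$, the function $\Delta_{x_1}\cdots\Delta_{x_d}\Gamma$ is a constant which is symmetric in $x_1,\ldots,x_d$ and additive in each of them. We also put
$$\Gamma^{\langle d\rangle}(\mu)\,=\,-\sum_{c\in\Fp^\times}c^{-d}\,\Gamma(c\mu).$$

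\begin{Lemma}\label{L:2.3}
Let $f$ be a homogeneous polynomial of degree $d$ on $\Lambda\otimes\k$. Let $\Gamma$ be a polynomial of degree $\le d$ whose component of degree $d$ is congruent to $f$ modulo the ideal generated by $p$-th powers of linear forms. Regard both as functions on $\Lambda$ and set $\Gamma_1=f-\Gamma^{\langle d\rangle}$. Then $\Gamma_1\in\cP_{d-p+1}(\Lambda)$. If $\Gamma$ is invariant under translations by a subspace $\Lambda_0\subseteq\Lambda$, then $\Delta_v\Gamma_1=\Delta_vf$ for all $v\in\Lambda_0$.
\end{Lemma}
\begin{proof}
The $p$-th power of a linear form agrees on $\Lambda$ with a linear form, so $f-\Gamma\in\cP_{d-1}(\Lambda)$. The operator $(\,\cdot\,)^{\langle d\rangle}$ fixes homogeneous polynomials of degree congruent to $d$ modulo $p-1$ and annihilates all other homogeneous polynomials. Thus $\Gamma_1=(f-\Gamma)^{\langle d\rangle}\in\cP_{d-p+1}(\Lambda)$. This operator also preserves invariance under $\Lambda_0$, whence the last statement.
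\end{proof}

\section{Symmetric invariants of $\g$}\label{s:3}
\subsection{}\label{ss:3.1}
Put $n=p^2$. Then $n\ge4$, and both $n$ and $\binom n2$ are divisible by $p$, also when $p=2$. Let $I=\cA\times(\cB\sqcup\{0\})$. We call the subsets $I_a=\{a\}\times(\cB\sqcup\{0\})$, $a\in\cA$, the {\it blocks} of $I$. Define
$$\pi\colon\k^I\to M,\qquad\pi(v)\,=\,\sum_{a\in\cA}\sum_{b\in\cB}(v_{a,b}-v_{a,0})\,a\otimes b.$$
This map is defined over $\Fp$ and sends $\k^{I_a}$ onto $a\otimes E'$. It is surjective since $\cA$ spans $E$. Set
$$V\,=\,\pi^{-1}(\Omega),$$
and let $V^\perp\subset\k^I$ be its annihilator under the standard pairing. Let $C_\Z\subset\Z^I$ and $C\subset\k^I$ consist of the vectors whose coordinates sum to zero over every block. The indicator vector of each block lies in $\Ker\pi\subset V$, so $V^\perp\subseteq C$.

We identify $\k^I$ with the space of $I$-tuples of scalar matrices in $\gl_n^I$. The componentwise trace $\tr\colon\gl_n^I\to\k^I$ vanishes on this space. Put
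$$\l\,=\,\gl_n^I/C,\qquad\quad\h\,=\,\{x\in\gl_n^I\,|\,\,\tr x\in V^\perp\}/C.$$
Then $\l=\Lie(L)$, where $L$ is the quotient of $\GL_n^I$ by the central subtorus with cocharacter lattice $C_\Z$. As $V^\perp$ is defined over $\Fp$, the ideal $\h$ of $\l$ is restricted. It is also $L$-stable. Let $T\subset L$ be the image of the diagonal torus and $\t=\Lie(T)$.

\subsection{}\label{ss:3.2}
The cocharacter lattice of $T$ is $Y_L=(\Z^n)^I/C_\Z$, where $C_\Z$ is embedded by means of constant vectors. Write $\tr\colon(\Z^n)^I\to\Z^I$ for the map summing the coordinates in each component, and put
$$Y\,=\,\{y\in(\Z^n)^I\,|\,\,\tr y\in C_\Z\ \mbox{ and }\ (\tr y\bmod p)\in V^\perp\}/C_\Z\,\subset\,Y_L.$$
The coroot lattice $Q^\vee=\Ker(\tr)$ embeds in $Y$. It has finite index there, because $\tr$ embeds $Y/Q^\vee$ in $C_\Z/nC_\Z$. So $Y$ lies between $Q^\vee$ and the cocharacter lattice of the derived group of $L$. We let $G$ be the central cover of that derived group with cocharacter lattice $Y$; see \cite[Chapter~II.1]{Jan}. It is a connected semisimple group with $|I|=4p(6p-1)$ simple components of type $A_{n-1}$.

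Let $\varphi\colon\g\to\l$ be the differential of the homomorphism $G\to L$. It is a homomorphism of restricted Lie algebras which is bijective on root spaces. On the Lie algebra $Y\otimes\k$ of the maximal torus of $G$ it is induced by the inclusion $Y\subset Y_L$.

\begin{Lemma}\label{L:3.1}
The image of $\varphi$ is $\h$ and its kernel $\z$ is central. There is an ideal $\g_1$ of $\g$ with $\g=\g_1\oplus\z$.
\end{Lemma}
\begin{proof}
Clearly $\varphi(\g)\subseteq\h$. Since $V^\perp\subseteq C$ and $C_\Z$ maps onto $C(\Fp)$, any vector in $(\Fp^n)^I$ with trace in $V^\perp$ has a lift to $(\Z^n)^I$ with trace in $C_\Z$. Hence $\varphi(\g)=\h$. The kernel $\z$ lies in $Y\otimes\k$ and is annihilated by all roots, so it is central.

We claim that $\z\cap[\g,\g]=0$. The intersection of $[\g,\g]$ with $Y\otimes\k$ is spanned by the coroots, and all spaces involved are defined over $\Fp$. So it suffices to check that $Q^\vee\cap pY_L\subseteq pY$. Suppose that an element of $Q^\vee$ equals $py+c$ with $y\in(\Z^n)^I$ and $c\in C_\Z$. Taking traces gives $p\tr y+p^2c=0$. Thus $\tr y=-pc$, so $y$ represents an element of $Y$, as required. Now take for $\g_1$ any vector space complement to $\z$ that contains $[\g,\g]$.
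\end{proof}

\subsection{}\label{ss:3.3}
The trace form identifies $\l^*$ with the space of all $\chi=(\chi_i)\in\gl_n^I$ for which $\tr\chi_i$ is constant on each block. We write $c_a(\chi)$ for its value on $I_a$ and put $c=\prod_{a\in\cA}c_a$. The scalar tuples $\k^I$ lie in $\l^*$, and the annihilator of $\h$ in $\l^*$ is $V$. Consequently,
\begin{equation}\label{eq:3.1}
S(\h)\,=\,\{F\in\k[\l^*]\,|\,\,F(\chi+v)=F(\chi)\ \mbox{ for all }\chi\in\l^*,\ v\in V\}.
\end{equation}
We identify $\t^*$ with the space of diagonal elements of $\l^*$.

For $i\in I$ let $q_i(\chi)$ be the second elementary symmetric function of the eigenvalues of $\chi_i$. The functions $c_a$ and $q_i$ are $L$-invariant. If $v\in\k^I$ and $i\in I_a$ then $c_a(\chi+v)=c_a(\chi)$ and
$$q_i(\chi+v)\,=\,q_i(\chi)+(n-1)v_ic_a(\chi)+\tbinom n2v_i^2\,=\,q_i(\chi)-v_ic_a(\chi).$$
It follows that the rational map
$$\Theta\,=\,\sum_{a\in\cA}\sum_{b\in\cB}\frac{q_{a,0}-q_{a,b}}{c_a}\,a\otimes b$$
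from $\l^*$ to $M$ satisfies
\begin{equation}\label{eq:3.2}
\Theta(\chi+v)\,=\,\Theta(\chi)+\pi(v)\qquad\quad(\forall\,v\in\k^I).
\end{equation}
Since $V\subset\t^*$, we can choose $t\in\t$ such that $v(t)=\tau(\pi(v))$ for all $v\in V$. Define
\begin{equation}\label{eq:3.3}
f\,=\,c\cdot(\Phi\circ\Theta),\qquad f_0\,=\,c\cdot(\psi\circ\Theta),\qquad F\,=\,f-t^pf_0.
\end{equation}

\begin{Proposition}\label{P:3.2}
The functions $f$ and $f_0$ are homogeneous $L$-invariant polynomials of degrees $s+p+1=7p$ and $s+1$. The polynomial $F$ is a $T$-invariant element of $S^{7p}(\h)^\h$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{L:2.1}(i), the polynomial $\Phi(\sum_aa\otimes b_a)$ has degree at most one in each of the vectors $b_a\in E'$. The same is true for $\psi$. So multiplication by $c$ clears all denominators, and $f$ and $f_0$ are polynomials in the $c_a$ and the $q_i$. Their degrees are as stated because $\Theta$ is homogeneous of degree one. Since $t^p$ is fixed by $T$ and annihilated by $\l$, so is $F$.

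By \eqref{eq:3.2} and Lemma~\ref{L:2.1}(ii) we have
\begin{align}
f(\chi+v)-f(\chi)&\,=\,\tau(\pi(v))^p\,f_0(\chi)&&(\forall\,v\in V),\label{eq:3.4}\\
f_0(\chi+v)-f_0(\chi)&\,=\,\psi(\pi(v))\,c(\chi)&&(\forall\,v\in\k^I).\label{eq:3.5}
\end{align}
If $v\in V$ then the right hand side of \eqref{eq:3.5} vanishes, and translation by $v$ adds $\tau(\pi(v))^p$ to $t^p$. Hence $F(\chi+v)=F(\chi)$, and $F\in S(\h)$ by \eqref{eq:3.1}.
\end{proof}

\section{The centre of $U(\g)$}\label{s:4}
\subsection{}\label{ss:4.1}
We show that $F$ has no central lift even in the restricted enveloping algebra. Put $d=7p=s+p+1$.

\begin{Proposition}\label{P:4.1}
There is no $z\in U_d(\h)$ whose image in $u(\h)$ is central and whose image in $S^d(\h)$ is congruent to $F$ modulo the ideal $(x^p\,|\,\,x\in\h)$.
\end{Proposition}
\begin{proof}
Suppose that such a $z$ exists. Both conditions are inherited by the component of $z$ of $T$-weight zero, so we may assume that $z$ is $T$-invariant. Let $\Lambda=\t^*(\Fp)$ be the set of diagonal elements of $\l^*$ with entries in $\Fp$. It contains the scalar tuples $\Fp^I$, and the Weyl group $W=\prod_{i\in I}W_i$, $W_i\cong\mathfrak S_n$, acts on it.

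\smallskip

{\it Step 1: the Harish-Chandra projection.} Let $\n^\pm$ be the strictly upper and lower triangular subalgebras, so that $\h=\n^-\oplus(\t\cap\h)\oplus\n^+$. By the PBW theorem and the $T$-invariance of $z$, we have $z\in\gamma+U(\h)\n^+$ for some $\gamma\in S(\t\cap\h)$ of degree $\le d$. View $\gamma$ as a polynomial on $\t^*$. It is invariant under translations by $V$. Its component of degree $d$ is the restriction to $\t^*$ of the image of $z$ in $S^d(\h)$. By \eqref{eq:3.3}, this component is congruent to $f|_{\t^*}$ modulo $p$-th powers of linear forms.

We now use the classical linkage argument. For $\mu\in\Lambda$ consider the baby Verma module $u(\l)\otimes_{u(\t\oplus\n^+)}\k_\mu$. It is a restricted $\h$-module generated over $\n^-$ by its highest weight vector $1_\mu$, so $z$ acts on it as the scalar $\gamma(\mu)$. Let $\alpha$ be a simple root with coroot $h_\alpha$, and let $j\in\{0,\ldots,p-1\}$ represent $\mu(h_\alpha)$. If $j<p-1$ then $e_{-\alpha}^{j+1}1_\mu$ is a nonzero vector of weight $\mu-(j+1)\alpha$ annihilated by $\n^+$. Hence
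$$\gamma(\mu-(j+1)\alpha)\,=\,\gamma(\mu).$$
This equality is trivially true for $j=p-1$ as well.

Let $\rho$ be the tuple all of whose components equal ${\rm diag}(n-1,\ldots,1,0)$. They have trace $\binom n2=0$, so $\rho\in\Lambda$, and $\rho(h_\alpha)=1$ for all simple $\alpha$. It follows that the function $\Gamma(\mu)=\gamma(\mu-\rho)$ on $\Lambda$ is $W$-invariant. It is also invariant under translations by $V(\Fp)$. Since $f$ is $W$-invariant, Lemma~\ref{L:2.3} and \eqref{eq:3.4} yield a $W$-invariant function $\Gamma_1\in\cP_{s+2}(\Lambda)$ such that
\begin{equation}\label{eq:4.1}
\Delta_v\Gamma_1\,=\,\tau(\pi(v))^pf_0\qquad\quad(\forall\,v\in V(\Fp)).
\end{equation}

\smallskip

{\it Step 2: a biadditive form.} For $a\in\cA$ let $\nu_a\in\Lambda$ have component ${\rm diag}(1,0,\ldots,0)$ at every $i\in I_a$ and component $0$ elsewhere. Then $c_{a'}(\nu_a)=\delta_{a,a'}$, and therefore $\big(\prod_a\Delta_{\nu_a}\big)c=1$. As $\Gamma_1\in\cP_{s+2}(\Lambda)$, the formula
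$$\tilde\beta(v,v')\,=\,\Delta_v\Delta_{v'}\Big(\prod_{a\in\cA}\Delta_{\nu_a}\Big)\Gamma_1$$
defines a symmetric biadditive map $\Fp^I\times\Fp^I\to\k$. By \eqref{eq:4.1} and \eqref{eq:3.5},
\begin{equation}\label{eq:4.2}
\tilde\beta(v,v')\,=\,\tau(\pi(v))^p\,\psi(\pi(v'))\qquad\quad(\forall\,v\in V(\Fp),\ v'\in\Fp^I).
\end{equation}
In particular, $\tilde\beta$ vanishes if either argument lies in $\Ker\pi$. So it descends along $\pi$ to a biadditive map $\beta$ on $M(\Fp)$, and $\beta$ satisfies condition (b) of Lemma~\ref{L:2.2}.

\smallskip

{\it Step 3: vanishing on blocks.} Fix $a\in\cA$. For $i\in I_a$ let $Q_i\subset\Lambda$ be the $\Fp$-span of the roots of the $i$-th component. It consists of all traceless elements of $\Lambda$ supported at $i$. Since $p\mid n$, it contains the identity matrix $1_i$ of that component. Every additive $W_i$-invariant map $Q_i\to\k$ is zero. Indeed, such a map takes the same value on all roots, and some root is the sum of two others.

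Consider the symmetric triadditive form on $\Lambda$ given by
$$B(x,x',x'')\,=\,\Delta_x\Delta_{x'}\Delta_{x''}\Big(\prod_{a'\ne a}\Delta_{\nu_{a'}}\Big)\Gamma_1.$$
For $i\in I_a$ the group $W_i$ fixes all $\nu_{a'}$ with $a'\ne a$, so it preserves $B$. Let $i,j$ be distinct elements of $I_a$. If $x,x''\in Q_i$ then $B(x,\,\cdot\,,x'')$ is a $W_j$-invariant additive map on $Q_j$. Hence $B(Q_i,Q_j,Q_i)=0$.

Now let $x\in Q_i$, $x'\in Q_j$ and $w\in W_i$. Since $w^{-1}\nu_a-\nu_a\in Q_i$, we obtain
$$B(wx,x',\nu_a)\,=\,B(x,x',w^{-1}\nu_a)\,=\,B(x,x',\nu_a).$$
Thus $B(\,\cdot\,,x',\nu_a)$ is $W_i$-invariant on $Q_i$, and so it vanishes there. In particular,
$$\tilde\beta(1_i,1_j)\,=\,B(1_i,1_j,\nu_a)\,=\,0\qquad\quad(i,j\in I_a,\ i\ne j).$$
As $\sum_{i\in I_a}1_i\in\Ker\pi$, we also have $\sum_{i\in I_a}\tilde\beta(1_i,1_j)=0$, whence $\tilde\beta(1_j,1_j)=0$.

So $\tilde\beta$ vanishes on $\Fp^{I_a}\times\Fp^{I_a}$. Since $\pi(\Fp^{I_a})=a\otimes E'(\Fp)$, the map $\beta$ satisfies condition (a) as well. This contradicts Lemma~\ref{L:2.2}.
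\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, parts {\rm (i)} and {\rm (ii)}]
By Lemma~\ref{L:3.1}, $\varphi$ restricts to an isomorphism of Lie algebras $\g_1\to\h$. Let $F_\g\in S^d(\g_1)$ correspond to $F$. As $\z$ is central, $F_\g\in S(\g)^\g$. The map $\varphi$ induces filtered surjections $U(\g)\to U(\h)$ and $u(\g)\to u(\h)$, and these send central elements to central elements. By Proposition~\ref{P:4.1}, the image of $F_\g$ in $s(\g)^\g$ therefore does not lie in the associated graded algebra of the centre of $u(\g)$. The latter is thus a proper subspace of $s(\g)^\g$, which gives (ii). A central lift of $F_\g$ in $U(\g)$ would map to a central lift in $u(\g)$, so (i) follows too.
\end{proof}

\subsection{}\label{ss:4.2}
For Theorem~\ref{main2} we replace the blocks of $\l$ by solvable Lie algebras. Put $I'=\cA\times\cB$. Let $\l'$ be the Lie algebra with basis $c_a$ ($a\in\cA$) and $t_j,x_j,y_j$ ($j\in I'$), whose nonzero brackets are determined by
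$$[t_j,x_j]=x_j,\qquad[t_j,y_j]=-y_j,\qquad[x_j,y_j]=c_a\qquad\quad(j=(a,b)\in I').$$
It is the Lie algebra of $(\k^\times)^{I'}\ltimes N'$, where $N'$ is a product of $s$ Heisenberg groups. The elements $c_a$ and $q'_j=c_at_j+x_jy_j$ of $S(\l')$ are $\l'$-invariant.

We regard $v\in\k^{I'}$ as the linear function on $\l'$ which takes the value $v_j$ at $t_j$ and vanishes on $\Lie(N')$. Put $\pi'(v)=\sum_{a,b}v_{a,b}\,a\otimes b$ and $V'=\pi'^{-1}(\Omega)$. As $V'$ is defined over $\Fp$, its annihilator in the span of the $t_j$ is the Lie algebra $\t'$ of a subtorus $T'$. The annihilator of $V'$ in $\l'$ is then $\b=\Lie(T'\ltimes N')$.

The rational map $\Theta'=\sum_{a,b}c_a^{-1}q'_{a,b}\,a\otimes b$ satisfies $\Theta'(\chi+v)=\Theta'(\chi)+\pi'(v)$. Choose a linear combination $t'$ of the $t_j$ with $v(t')=\tau(\pi'(v))$ for all $v\in V'$. The proof of Proposition~\ref{P:3.2} shows that
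$$F'\,=\,\Big(\prod_{a\in\cA}c_a\Big)\big(\Phi\circ\Theta'-(t')^p\,\psi\circ\Theta'\big)\,\in\,S^{d}(\b)^\b.$$

\begin{Proposition}\label{P:4.2}
The invariant $F'$ does not lift to $Z(\b)$.
\end{Proposition}
\begin{proof}
Grade $\l'$ by the free abelian group with basis $\delta_a$ ($a\in\cA$) and $\delta_j$ ($j\in I'$). For $j=(a,b)$ give $t_j,x_j,y_j,c_a$ the degrees $0,\ \delta_j,\ \delta_a-\delta_j,\ \delta_a$, respectively. Then $\b$ is a graded subalgebra and $F'$ has degree $\sum_a\delta_a$. If $F'$ has a central lift $z$, we may take $z$ of that degree. By the PBW theorem,
$$z\,=\,\sum_S\Big(\prod_{a\notin\bar S}c_a\Big)\Big(\prod_{j\in S}y_jx_j\Big)P_S,\qquad\quad P_S\in S(\t').$$
Here $S$ runs over the subsets of $I'$ on which the projection to $\cA$ is injective, and $\bar S$ is the image of $S$ in $\cA$. View the $P_S$ as polynomials on $\k^{I'}$ and put $\Gamma=P_\varnothing$. Then $\Gamma$ is invariant under translations by $V'$ and has degree $\le p+1$. Its component of degree $p+1$ is $\Phi\circ\pi'-(t')^p\,\psi\circ\pi'$.

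For $\mu\in\Z_{\ge0}^{I'}$ let $\l'$ act on the polynomial ring $\k[X_j\,|\,\,j\in I']$ by
$$c_a\mapsto1,\qquad x_j\mapsto\partial/\partial X_j,\qquad y_j\mapsto X_j,\qquad t_j\mapsto\mu_j-X_j\,\partial/\partial X_j.$$
The element $z$ commutes with all $X_j$ and maps $1$ to $\Gamma(\mu)$, so it acts as this scalar. On the monomial $X^\mu$ each $t_j$ acts as $0$ and $y_jx_j$ acts as $\mu_j$. Therefore
$$\Gamma(\mu)\,=\,\sum_SP_S(0)\prod_{j\in S}\mu_j.$$
Consequently, as a function on $\Lambda=\Fp^{I'}$, $\Gamma$ is annihilated by $\Delta_v\Delta_{v'}$ whenever $v$ and $v'$ are both supported on the same set $\{a\}\times\cB$. The same is then true of $\Gamma^{\langle p+1\rangle}$, and it is true of $\Phi\circ\pi'$ by Lemma~\ref{L:2.1}(i).

By Lemma~\ref{L:2.3}, the function $\Gamma_1=\Phi\circ\pi'-\Gamma^{\langle p+1\rangle}$ lies in $\cP_2(\Lambda)$. That lemma and Lemma~\ref{L:2.1}(ii) also give $\Delta_v\Gamma_1=\tau(\pi'(v))^p\,\psi\circ\pi'$ for all $v\in V'(\Fp)$. So the symmetric biadditive map $(v,v')\mapsto\Delta_v\Delta_{v'}\Gamma_1$ descends along $\pi'$ to a map satisfying both conditions of Lemma~\ref{L:2.2}. This is impossible.
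\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $R=S^d(\b)^\b$. This is a rational $(T'\ltimes N')$-module on which $\b$ acts trivially. The group $H=(T'\ltimes N')\ltimes R^*$ is connected and solvable. Since $\b$ annihilates $R^*$, we have $\Lie H=\b\oplus R^*$ with $R^*$ central, and the subgroup $R^*$ of $H$ acts trivially on $\Lie H$.

Extend $F_1=F'$ to a basis $F_1,\ldots,F_m$ of $R$ and let $r_1,\ldots,r_m$ be the dual basis of $R^*$. Then $\sum_iF_ir_i$ is an $H$-invariant element of $S^{d+1}(\Lie H)$. Suppose it is the principal symbol of an element of $Z(\Lie H)=Z(\b)\otimes S(R^*)$. The coefficient of the monomial $r_1$ in that element is then a central lift of $F'$, contrary to Proposition~\ref{P:4.2}. The last statement follows since $U(\Lie H)^H\subseteq Z(\Lie H)$.
\end{proof}

\section{The lifting property on the regular locus}\label{s:5}
\subsection{}\label{ss:5.1}
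Let $\q$ be a restricted Lie algebra with basis $e_1,\ldots,e_m$ and index $r$. Write $S=S(\q)$ and $K={\rm Frac}\,S$. The $K$-span of the image of $\q$ in ${\rm Der}\,K$ has dimension $m-r$ and is closed under commutators and $p$-th powers. Jacobson's Galois theory \cite[Chapter~IV, \S8]{Jac} gives $[K:K^\q]=p^{m-r}$. Thus $S^\q$ has rank $p^r$ over $S^p$.

For $\chi\in\q^*$ put $S_\chi=S/\big((x-\chi(x))^p\,|\,\,x\in\q\big)$. These algebras were studied in \cite{PS99}, which is also the source of the deformation method used below. We need the following estimate.

\begin{Lemma}\label{L:5.1}
One has $\dim S_\chi^\q\le p^{\dim\q_\chi}$ for all $\chi\in\q^*$.
\end{Lemma}
\begin{proof}
Filter the local algebra $S_\chi$ by the powers of its maximal ideal. The associated graded algebra is $s(\q)$. An element $y\in\q$ lowers the filtration degree by at most one, and it induces on $s(\q)$ the derivation which sends $x\in\q$ to $\chi([y,x])$. These derivations are the partial derivatives along the annihilator of $\q_\chi$, so their common kernel is $s(\q_\chi)$. The initial forms of all invariants lie in this kernel, which has dimension $p^{\dim\q_\chi}$.
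\end{proof}

\subsection{}\label{ss:5.2}
Let $\cR\subset U(\q)[\hbar]$ be the Rees algebra of the canonical filtration. It is free of rank $p^m$ over the central polynomial subalgebra $P$ generated by $\hbar$ and the elements $\hbar^p(e_i^p-e_i^{[p]})$. We have $\cR/\hbar\cR=S$ and $P/\hbar P=S^p$. Consider the $P$-linear map
$$\partial\colon\cR\to\cR^m,\qquad\partial(u)=([e_1,u],\ldots,[e_m,u]),$$
and its reduction $\partial_0\colon S\to S^m$ modulo $\hbar$. Here $\cR^m$ and $S^m$ denote direct sums of $m$ copies. Then $\cZ=\Ker\partial$ is the Rees algebra of $Z(\q)$, and $\Ker\partial_0=S^\q$. Put $D=\Coker\partial$ and $D_0=D/\hbar D=\Coker\partial_0$. The snake lemma gives an exact sequence
$$0\to\cZ\xrightarrow{\ \hbar\ }\cZ\to S^\q\to D\xrightarrow{\ \hbar\ }D\to D_0\to0.$$
Since $\cZ/\hbar\cZ=\gr Z(\q)$, we obtain
\begin{equation}\label{eq:5.1}
S^\q/\gr Z(\q)\,\cong\,\{x\in D\,|\,\,\hbar x=0\}.
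\end{equation}
As $\cZ$ is a finitely generated torsion-free $P$-module, its rank equals both the rank of $Z(\q)$ over $Z_p(\q)$ and the rank of $\gr Z(\q)$ over $S^p$.

\begin{proof}[Proof of Theorem~\ref{main3}]
(i) If $S^\q/\gr Z(\q)$ is supported in $\q^*_{\rm sing}$, then $\gr Z(\q)$ has rank $p^r$ over $S^p$, and so KW1 holds.

Conversely, assume KW1. Then $\partial$ has generic rank $p^m-p^r$. Let $\chi$ be regular and view it as a point of ${\rm Specm}\,P$ lying on the hyperplane $\hbar=0$. The fibre of $\partial$ at this point has kernel $S_\chi^\q$, so its rank is at least $p^m-p^r$ by Lemma~\ref{L:5.1}. Thus the fibre dimension of $D$ at $\chi$ does not exceed the rank of $D$, which means that $D$ is locally free at $\chi$. By \eqref{eq:5.1}, $\chi$ is not in the support of $S^\q/\gr Z(\q)$.

(ii) Being graded and Cohen--Macaulay, $S^\q$ is free over $S^p$. So
$$0\to S^\q\to S\to S^m\to D_0\to0$$
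is a free resolution. By the Auslander--Buchsbaum formula, every associated prime of $D_0$ has height at most two. Since $\q^*_{\rm sing}$ has codimension $\ge3$, such a prime is contained in the maximal ideal of a regular point. At that point $D_0$ is locally free by the proof of (i). It follows that $D_0$ is torsion-free over $S^p$.

Let $D'\subseteq D$ consist of all elements annihilated by a power of $\hbar$. As $\hbar$ acts injectively on $D/D'$, the module $D'/\hbar D'$ embeds in $D_0$. It vanishes at all regular points, because $D$ is locally free there. So it is a torsion submodule of $D_0$, and hence $D'=\hbar D'$. As $D'$ is finitely generated, it is annihilated by a single power of $\hbar$, and therefore $D'=0$. Now \eqref{eq:5.1} gives $\gr Z(\q)=S^\q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, part {\rm (iii)}]
All coroots are nonzero in $\g$, since their images in $\l$ are nonzero. Choose $\chi\in\g^*$ which vanishes on all root spaces and is nonzero on every coroot. Then $\g_\chi=Y\otimes\k$ is a torus, so KW1 holds for $\g$ by \cite[Theorem~4.4]{PS99}. By Theorem~\ref{main3}(i), the domains $\gr Z(\g)$ and $S(\g)^\g$ have the same field of fractions. The second is finite over the first by \eqref{eq:1.1}. It is normal, being the intersection of $S(\g)$ with a subfield of ${\rm Frac}\,S(\g)$. So it is the normalisation of $\gr Z(\g)$, and the two rings differ by part (i).
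\end{proof}

\end{document}
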